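\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\g}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\La}{\Lambda}
\newcommand{\dd}{\partial}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

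\title{Lagrangian fillings for all cluster seeds, without potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Casals and Gao that every cluster seed in the augmentation variety of a positive braid closure comes from an embedded exact Lagrangian filling. Quivers with potential are replaced by an algebra of paths in the filling. This algebra is invariant under disk surgery, and it detects any two curves that cannot be made to cross with a single sign.
\end{abstract}

\maketitle

\section{Introduction}

Casals and Gao \cite{CG} proved that Lagrangian disk surgeries on a suitable filling of a positive braid closure can be iterated without limit, and hence reach every cluster seed. This article gives a new proof, whose main step is an elementary argument about curves on a surface. We attach an algebra of paths to a configuration of curves, prove three properties of this algebra, and deduce the theorem from them.

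\medskip
\noindent{\bf Scientific context}. Let $\beta$ be a positive braid word and $\La_\beta\subset(\R^3,\xi_{st})$ its Legendrian rainbow closure. Let $T\subset\La_\beta$ consist of one marked point on each component, and let $X(\La_\beta,T)$ be the augmentation variety. An embedded exact Lagrangian filling of $\La_\beta$ gives a toric chart in this variety \cite{EHK,GSW}. The ring $\C[X(\La_\beta,T)]$ is a cluster algebra \cite{SW,GSW,CW}, and the geometric counterpart of mutation is the Lagrangian disk surgery of \cite{Yau}.

Shende, Treumann and Williams \cite{STW} described the effect of such a surgery on the boundary curves of the remaining disks. They asked which configurations of curves admit arbitrary sequences of surgeries, and suggested a link with quivers with potential. Casals and Gao established this link. They define a potential by counting polygons, follow it through triple point moves, bigon moves and surgeries, and then apply the theory of rigid potentials of \cite{DWZ}. Theirs is the only earlier proof that we know for general $\beta$; see \cite{Ca} for a recent survey of the area.

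\medskip
\noindent{\bf The Question}. Let $L\subset(\R^4,\lambda_{st})$ be an oriented embedded exact Lagrangian filling. An oriented curve in $L$ has a Legendrian conormal lift to the boundary of a Weinstein neighborhood of $L$. An \emph{$\bL$-compressing system} $\Gamma$ consists of oriented simple closed curves whose classes form a basis of $H_1(L;\Z)$, together with disjoint embedded Lagrangian disks outside the neighborhood that are bounded by these lifts and smoothly continue the conormal cones. Two systems are \emph{equivalent} if their curves differ by triple point moves and local bigon moves. A local bigon move removes an empty bigon whose two sides are oriented cyclically around it.

Surgery along the disk of a curve $\g$ keeps another curve embedded provided that all its crossings with $\g$ have one sign. However, it may create crossings of opposite signs between two other curves. The question is whether these can always be cancelled before the next surgery.

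\medskip
\noindent{\bf The Main Result}. We write $\fc(L,\Gamma)$ for the seed determined by a filling and an $\bL$-compressing system; see Section \ref{ssec:prelim}.

\begin{thm}[{\cite[Theorem 1.1]{CG}}]\label{thm:main}
For every positive braid word $\beta$, the link $\La_\beta$ has an embedded exact Lagrangian filling $L_0$ and an $\bL$-compressing system $\Gamma_0$ with the following property. For any sequence $k_1,\ldots,k_N$ of mutable vertices of the seed $\fc(L_0,\Gamma_0)$ of $\C[X(\La_\beta,T)]$, there are embedded exact Lagrangian fillings $L_1,\ldots,L_N$ of $\La_\beta$, with $\bL$-compressing systems $\Gamma_1,\ldots,\Gamma_N$, such that:
\begin{itemize}
\item[(i)] $\fc(L_j,\Gamma_j)=\mu_{k_j}\cdots\mu_{k_1}(\fc(L_0,\Gamma_0))$ for all $j$.
\item[(ii)] Surgery on $L_j$ along any disk of $\Gamma_j$ yields an $\bL$-compressing system. For $j<N$, the system obtained from the disk $k_{j+1}$ is carried to $\Gamma_{j+1}$ by triple point moves and local bigon moves.
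\end{itemize}
\end{thm}

Every seed is reached by some sequence of mutations, so the map from fillings to seeds is surjective:

\begin{cor}
Every cluster seed of $\C[X(\La_\beta,T)]$ equals $\fc(L,\Gamma)$ for some embedded exact Lagrangian filling $L$ of $\La_\beta$ and some $\bL$-compressing system $\Gamma$.
\end{cor}

To a configuration $\cC$ of curves in a surface we attach an algebra $\cU(\cC)$ of finite sums of paths with endpoints on the boundary. It depends only on the isotopy classes of the individual curves, so there are no moves to check. A \emph{barrier} is a homology class that has non-negative intersection with every path occurring in $\cU(\cC)$. The three properties are these:
\begin{enumerate}
\item Mutation induces a bijection between non-zero barriers (Proposition \ref{prop:exchange}).
\item If two curves of $\cC$ cannot be made to cross with a single sign, then their sum is a non-zero barrier (Proposition \ref{prop:pair}).
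\item The configuration of a positive braid word has no non-zero barrier (Proposition \ref{prop:fence}).
\end{enumerate}

Several of the ideas have antecedents. The algebra $\cU(\cC)$ is a non-commutative analogue of the upper bound of Berenstein, Fomin and Zelevinsky, and its invariance is modeled on \cite[Theorem 1.5]{BFZ}. The substitution that proves this invariance is a form of the non-abelian cluster transformation of \cite{STW}; see also \cite{GKo}, and see \cite{Ko,BR} for non-commutative Laurent phenomena. Barriers transform by the tropical mutation rule of \cite{FG}, and their use as an obstruction was suggested by the grading argument for the Markov quiver in \cite{BFZ}. Mutating along one level of a braid word, as we do for (3), is a device from \cite{SW} that is also used in \cite{CG}.

No result of \cite{CG} is used. The symplectic foundations on which both proofs rest are stated in Section \ref{ssec:prelim}, together with one classical theorem on curves.

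\medskip
\noindent{\bf Notation}. Throughout, $\Sigma$ is a compact oriented surface, each component of which has non-empty boundary. A \emph{curve} is an oriented simple closed curve in its interior. A bar denotes reversal of a curve or path, and paths are concatenated from left to right. We say that $b$ crosses $a$ \emph{positively} where it passes from the right of $a$ to the left of $a$. The signed count of crossings is $\ip{a}{b}$. The Dehn twist $\tau_\g$ acts on homology by $v\mapsto v+\ip{\g}{v}\g$.

\medskip
\noindent{\bf Structure of the manuscript}. Section \ref{sec:paths} defines $\cU(\cC)$ and proves (1) and (2). Section \ref{sec:fence} proves (3). Section \ref{sec:symp} returns to Lagrangian fillings and proves Theorem \ref{thm:main}.

\section{The algebra of regular paths}\label{sec:paths}

A \emph{configuration} $\cC$ is a finite indexed family of curves in $\Sigma$ with linearly independent homology classes. Until Section \ref{sec:symp}, each curve is taken up to isotopy. Two curves are \emph{coherent} if they can be isotoped so that all their crossings, if any, have the same sign.

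\begin{definition}\label{def:exchange}
Suppose that $\g\in\cC$ is coherent with every other curve of $\cC$. The \emph{$\g$-exchange} $\mu_\g\cC$ replaces $\g$ by $\bar\g$, replaces each $\al\in\cC$ with $\ip{\g}{\al}>0$ by $\tau_\g(\al)$, and keeps the other curves.
\end{definition}

This is the mutation of \cite[Definition 2.3]{STW}. The result is again a configuration, and it spans the same lattice in $H_1(\Sigma;\Z)$.

\subsection{The algebra $\cU(\cC)$ associated to $\cC$}

Let $\cP(x,y)$ be the vector space over $\mathbb{F}_2$ whose basis is the set of homotopy classes of paths from $x$ to $y$. The \emph{terms} of $f\in\cP(x,y)$ are the basis elements occurring in it. Suppose that a path $w=w_1w_2$ crosses $\g$ at the end of $w_1$. To \emph{insert} a Laurent polynomial $\varphi(\g)$ at this crossing is to form $w_1\varphi(\g)w_2$, where $\g$ is read as a loop based at the crossing. Inserted loops can be pushed off $\g$ to either side, so they add no crossings with $\g$.

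For a path $w$ transverse to $\g$, with endpoints off $\g$, let $E_\g(w)$ be the result of inserting $1+\g$ at every point where $w$ crosses $\g$ negatively. Let
\[
\cR_\g(x,y)\subset\cP(x,y)
\]
be the span of the elements $E_\g(w)$, where $w$ runs over \emph{all} such paths from $x$ to $y$. We call its elements \emph{regular along $\g$}, and often omit the endpoints. Products of regular elements are regular, and so is every path with no negative crossing. If $x,y\in\dd\Sigma$, then $\cR_\g(x,y)$ depends only on the isotopy class of $\g$, because isotopies of $\g$ extend to isotopies of $\Sigma$ fixing the boundary.

\begin{definition}
The \emph{algebra of regular paths} of $\cC$ is
\[
\cU(\cC)=\bigoplus_{x,y\in\dd\Sigma}\ \bigcap_{\g\in\cC}\cR_\g(x,y).
\]
A \emph{barrier} for $\cC$ is a class $v$ in the lattice spanned by $\cC$ such that $\ip{v}{w}\geq0$ for every term $w$ of every element of $\cU(\cC)$. We call $\cC$ \emph{barrier-free} if its only barrier is $0$.
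\end{definition}

\begin{remark}\label{rmk:reverse}
Reversing paths carries $\cR_\g$ to $\cR_{\bar\g}$. Also, $\cR_{\bar\g}$ is spanned by the elements $E^+_\g(w)$ obtained by inserting $1+\g$ at every \emph{positive} crossing with $\g$. Indeed, $1+\g=\g(1+\g^{-1})$, and factors $\g^{\pm1}$ can be absorbed into $w$. Hence being barrier-free is unaffected by reversing all the curves, or by reversing the orientation of $\Sigma$.
\end{remark}

\subsection{Regular paths under $\g$-exchange}

Fix $\g\in\cC$. Choose a homomorphism $H_1(\Sigma;\Z)\to\Z$ that is positive on $\g$ and zero on the other curves of $\cC$. By joining each point to a base point in its component, extend it to a degree on paths that is additive under concatenation. Let $\widehat\cP(x,y)$ be the space of series $\sum_{d\geq d_0}f_d$, with $f_d\in\cP(x,y)$ of degree $d$.

For a path $w$ as above, define $\Phi_\g(w)\in\widehat\cP$ by inserting
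\[
1+\g\ \text{ at each positive crossing},\qquad (1+\g)^{-1}=1+\g+\g^2+\cdots\ \text{ at each negative crossing}.
\]
A generic homotopy of $w$ creates or removes crossings in adjacent pairs of opposite signs, and their insertions cancel. Thus $\Phi_\g$ is well defined on homotopy classes. It respects products and extends to an automorphism of $\widehat\cP$, whose inverse inserts the inverse series. We define $\Phi_{\bar\g}$ in the same way, using the opposite degree.

The twist $\tau_\g$ inserts $\g$ at positive crossings and $\g^{-1}$ at negative ones. Multiplying the insertions at each crossing therefore gives
\[
\Phi_\g(E_\g(w))=E^+_\g(w)=\tau_\g\Phi_{\bar\g}^{-1}(E_\g(w)).
\]
By Remark \ref{rmk:reverse}, we obtain an isomorphism between spaces of finite sums,
\begin{equation}\label{eq:M}
M:\cR_\g\longrightarrow\cR_{\bar\g},\qquad M(f)=\Phi_\g(f)=\tau_\g\Phi_{\bar\g}^{-1}(f).
\end{equation}

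\begin{lemma}\label{lem:regular}
Let $\al\in\cC$ be another curve, and suppose that $\g$ crosses $\al$ only positively. If $f\in\cR_\al$ has endpoints off $\al\cup\g$, then every homogeneous component of $\Phi_\g^{\pm1}(f)$ lies in $\cR_\al$.
\end{lemma}

\begin{proof}
The conclusion is preserved by sums and products. Each $E_\al(w)$ is a product of elements of the following two kinds, so it suffices to treat these.

The first kind is a path that never crosses $\al$ negatively. The maps $\Phi_\g^{\pm1}$ insert non-negative powers of $\g$, and these add only positive crossings with $\al$.

The second kind is $c+c\al'$. Here $c$ is a short path, disjoint from $\g$, that crosses $\al$ from left to right, and $\al'$ is the right push-off of $\al$ based at the end of $c$. This element is homogeneous, since $\al$ has degree zero. Its image under $\Phi_\g^{\pm1}$ is $c+c\al'$ plus a series of paths, each obtained from $c\al'$ by inserting positive powers of $\g$ at one or more points. Such a path crosses $\al$ along $c$ and follows $\al'$ up to the first insertion. There it turns onto $\g$, which at once takes it back to the left of $\al$. Sliding this initial part across $\al$ cancels the two crossings. All the remaining crossings with $\al$ are positive, so the path lies in $\cR_\al$.
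\end{proof}

\begin{prop}\label{prop:exchange}
If $\mu_\g\cC$ is defined, then $M$ restricts to an isomorphism $\cU(\cC)\to\cU(\mu_\g\cC)$. A class $v$ is a barrier for $\cC$ if and only if
\begin{equation}\label{eq:trop}
v'=v+\max(\ip{\g}{v},0)\,\g
\end{equation}
is a barrier for $\mu_\g\cC$. In particular, $\cC$ is barrier-free if and only if $\mu_\g\cC$ is.
\end{prop}

\begin{proof}
Let $f\in\cR_\g$ have endpoints on $\dd\Sigma$. Take another curve $\al\in\cC$, and isotope it to cross $\g$ with a single sign. If $\ip{\g}{\al}\leq0$, then $\g$ crosses $\al$ only positively, and Lemma \ref{lem:regular} gives
\[
f\in\cR_\al\iff M(f)=\Phi_\g(f)\in\cR_\al.
\]
If $\ip{\g}{\al}>0$, then the lemma applies to $\bar\g$ and gives
\[
f\in\cR_\al\iff\Phi_{\bar\g}^{-1}(f)\in\cR_\al\iff M(f)\in\cR_{\tau_\g(\al)}.
\]
This proves the first assertion.

Suppose that $\ip{\g}{v}\leq0$, so that $v'=v$. Inserting a copy of $\g$ in a path does not decrease $\ip{v}{\cdot}$. Hence $\ip{v}{\cdot}$ is non-negative on all terms of $f$ if and only if it is non-negative on all terms of $\Phi_\g(f)=M(f)$. If $\ip{\g}{v}>0$, the same reasoning applies to $\Phi_{\bar\g}^{-1}(f)=\tau_\g^{-1}M(f)$, and $v'=\tau_\g(v)$. This proves the second assertion. Finally, $\ip{\g}{v'}=\ip{\g}{v}$, so $v\mapsto v'$ is a bijection of the lattice fixing $0$.
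\end{proof}

\subsection{Incoherent pairs give barriers}

Let $\al,\g\in\cC$ be curves that are not coherent. They lie in one component of $\Sigma$, and we discard the other components. Since $b_1(\Sigma)\geq2$, there is a hyperbolic metric on $\Sigma$ with geodesic boundary. After attaching funnels to the boundary, the universal cover is the hyperbolic plane $\bH$. The two curves intersect essentially, so they are isotopic to simple closed geodesics in the interior of $\Sigma$. We use these geodesics from now on, and call their lifts to $\bH$ \emph{lines}. Two distinct lines meet at most once, and distinct lifts of the same curve are disjoint.

Choose a point $p$ where $\g$ crosses $\al$ positively and a point $q$ where it crosses negatively. Let $G$ be the graph obtained from the disjoint union $\al\sqcup\g$ by gluing at $p$ and $q$ only. It has two vertices and four edges. Its universal cover $\cT$ is a four-valent tree, and the immersion $G\to\Sigma$ lifts to an immersion $\iota:\cT\to\bH$.

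Let $\delta$ be the loop that follows $\al$ from $q$ to $p$, and then $\g$ from $p$ to $q$. It turns left at both vertices. The signs at $p$ and $q$ remain opposite if we reverse one or both curves, so the same construction gives three more loops that turn left at both vertices. Together, the four loops use each oriented edge of $G$ once. If $\delta'$ is the loop for $(\bar\al,\bar\g)$, then
\begin{equation}\label{eq:delta}
\delta-\delta'=\al+\g\quad\text{in }H_1(\Sigma;\Z).
\end{equation}

\begin{lemma}\label{lem:tree}
The map $\iota:\cT\to\bH$ is a proper embedding.
\end{lemma}

\begin{proof}
First, we show that $\iota$ is injective on any bi-infinite path in $\cT$ that turns left at every vertex. Let $\ell_j$, $j\in\Z$, be the lines carrying its successive edges, oriented along the path. The path covers one of the four loops above, so some deck transformation $d$ sends $\ell_j$ to $\ell_{j+2}$ for all $j$. Let $O_j\subset\dd\bH$ be the open arc at infinity on the right of $\ell_j$.

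The lines $\ell_j$ and $\ell_{j+2}$ meet $\ell_{j+1}$ at different points, so they are distinct, and hence disjoint. An edge of the path joins the left side of one to the left side of the other. Thus $O_j$ is disjoint from $O_{j+2}=d(O_j)$. In particular, $d$ is a non-trivial hyperbolic translation and no $O_j$ contains a fixed point of $d$. Since $O_j$ meets $O_{j+1}$, all these arcs lie in one of the two intervals between the fixed points. Order this interval so that $d$ moves points forward. Then $O_j<O_{j+2}$. A point of $O_{j+1}\cap O_{j+2}$ lies after $O_j$ and before $O_{j+3}$, so also $O_j<O_{j+3}$. Therefore $O_i<O_j$, and $\ell_i\cap\ell_j=\emptyset$, whenever $j\geq i+2$. Consecutive lines meet only once, so $\iota$ is injective on the path.

Second, the union of all lines is a locally finite graph in $\bH$, and $\iota$ is a locally injective graph map after subdividing $\cT$. If $\iota$ is not injective, there is an arc $A\subset\cT$ on which $\iota$ identifies the two endpoints and nothing else. Its image bounds a disk $\Delta$. Choose $A$ so that $\Delta$ contains as few complementary regions of the union of lines as possible.

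Suppose that, at a vertex $z$ in the interior of $A$, an edge of $\cT$ points into $\Delta$. Go straight on from this edge in $\cT$ until the image first returns to $\dd\Delta$, at a point $\iota(z')$ with $z'\in A$. This segment, together with the part of $A$ between $z$ and $z'$, is an arc of the same kind as $A$ that bounds a smaller disk. So no such edge exists. If we orient $A$ with $\Delta$ on its left, it therefore turns left at every vertex of $\cT$. This contradicts the first step.

Thus $\iota$ is injective. It is proper because it is an injective graph map into a locally finite graph in $\bH$.
\end{proof}

\begin{prop}\label{prop:pair}
If $\al,\g\in\cC$ are not coherent, then $\al+\g$ is a non-zero barrier for $\cC$.
\end{prop}

\begin{proof}
The class is non-zero by linear independence. Let $f\in\cR_\al(x,y)\cap\cR_\g(x,y)$, with $x,y\in\dd\Sigma$. We will show that
\begin{equation}\label{eq:goal}
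\ip{\delta}{w}\geq0\quad\text{for every term $w$ of $f$.}
\end{equation}
Applied to $\bar\al$, $\bar\g$ and $\bar f$, this also gives $\ip{\delta'}{\bar w}\geq0$. The proposition then follows from \eqref{eq:delta}.

Fix a lift $\tilde x\in\bH$ of $x$. Lifting the terms of $f$ from $\tilde x$ identifies them with their endpoints, which form a finite set $S\subset\bH$. Orient each line $\ell$ like the curve it covers, and let $g_\ell$ be the deck transformation that translates $\ell$ forward by one period. Regularity has the following consequence.
\begin{itemize}
\item[($\ast$)] If $\tilde x$ is on the left of a line $\ell$ and $s\in S$ is on its right, then $g_\ell^m(s)\in S$ for some $m\neq0$.
\end{itemize}
To see this, say that $\ell$ covers $\g$. Expand an element $E_\g(u)$ as a sum over subsets of the negative crossings of $u$, with the inserted loops pushed to the right. A summand whose lift ends on the right of $\ell$ first crosses $\ell$ at one of these negative crossings. Adding or deleting the loop at that crossing moves the endpoint by $g_\ell^{\pm1}$. This pairs off such summands. Hence every $\langle g_\ell\rangle$-orbit on the right of $\ell$ contains an even number of endpoints. The same holds for $f$ by linearity over $\mathbb{F}_2$, which proves ($\ast$).

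By Lemma \ref{lem:tree}, we may regard $\cT$ as a subset of $\bH$. It is a union of lines, and it misses $\tilde x$ and $S$. For a line $\ell\subset\cT$, the map $g_\ell$ comes from a loop in $G$, so it preserves $\cT$ and shifts $\ell$ by two edges. Call the components of $\bH\setminus\cT$ \emph{regions}. Each is bounded by one bi-infinite path that always turns left.

Let $P$ be the region on the left of a lift of $\delta$ in $\cT$. We claim that
\begin{equation}\label{eq:trap}
\tilde x\in P\ \Longrightarrow\ S\subset P.
\end{equation}
Let $e_j\subset\ell_j$, $j\in\Z$, be the successive edges of $\dd P$. The region $P$ is on the left of every $\ell_j$, so ($\ast$) applies to all these lines. For a region $B\neq P$, let $\lambda(B)$ be the number of edges in the shortest path in $\cT$ from $\dd P$ to $\dd B$. Suppose that $S\not\subset P$, and choose $B\neq P$ meeting $S$ with $\lambda(B)$ maximal.

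Assume first that $\lambda(B)\geq1$. The shortest path starts at a vertex $z$ of $\dd P$, along an edge that leaves one of the two lines through $z$ on its right. Call this line $\ell$. Then $B$ lies on the right of $\ell$, so $g_\ell^m(B)$ meets $S$ for some $m\neq0$. Since $\ell\cap\dd P$ is a single edge, $g_\ell^m(z)\notin\dd P$. The shortest path from $\dd P$ to $\dd g_\ell^m(B)$ thus runs along $\ell$ to $g_\ell^m(z)$, and then follows the translate of the previous path. It is longer, which contradicts the choice of $B$.

Hence $\lambda=0$ for every region other than $P$ that meets $S$. Number the edges of $\ell_j$ in order, giving $e_j$ the number $0$, and let $B_{j,r}$ be the region on the right of edge $r$. Then
\[
g_{\ell_j}^m(B_{j,r})=B_{j,r+2m},\qquad \lambda(B_{j,r})=|r|-1\quad\text{for }r\neq0.
\]
The regions with $\lambda=0$ are the $B_{j,0}$, which share an edge with $P$, and the $B_{j,1}=B_{j+1,-1}$, which share just one vertex with $P$. By ($\ast$), the set $S$ misses every $B_{j,0}$. Again by ($\ast$), if $S$ meets $B_{j,-1}$, then it meets $B_{j,1}=B_{j+1,-1}$. So $S$ meets infinitely many distinct regions, although it is finite. This proves \eqref{eq:trap}.

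Every lift of $\delta$ to $\bH$ lies in a translate of $\cT$, so \eqref{eq:trap} holds for the region $P$ on the left of any such lift. If the term $w$ corresponds to $s\in S$, then counting crossings in $\bH$ gives
\[
\ip{\delta}{w}=\sum_P\bigl(\mathbf{1}_P(s)-\mathbf{1}_P(\tilde x)\bigr),
\]
with one summand for each lift. By \eqref{eq:trap} no summand is negative, and \eqref{eq:goal} follows.
\end{proof}

Applying Propositions \ref{prop:pair} and \ref{prop:exchange} alternately gives the following.

\begin{cor}\label{cor:free}
If $\cC$ is barrier-free, then every sequence of exchanges starting at $\cC$ is defined, and the curves of each resulting configuration are pairwise coherent.\hfill$\Box$
\end{cor}

\section{Absence of barriers for plabic fences}\label{sec:fence}

\subsection{The configuration $\cC_\beta$ of a plabic fence}

Let $\beta$ be a positive braid word on $n$ strands. Its plabic fence has $n$ horizontal lines and, for each letter $\sigma_k$, a vertical edge from a black vertex on line $k$ to a white vertex on line $k+1$. The conjugate surface $\Sigma_\beta$ of \cite{GK} is the ribbon surface of this graph, with the planar cyclic order reversed at the vertices of one color. The boundaries of the bounded faces, all oriented alike, give a configuration $\cC_\beta$ in $\Sigma_\beta$.

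The reversal puts all edges attached to a horizontal line on the same side of it. So $\Sigma_\beta$ consists of disks $V_1,\ldots,V_n$ and, for each letter $\sigma_k$, a band of \emph{level $k$} joining $V_k$ to $V_{k+1}$. The bands are attached around each disk in the order of the word, which we take to be counterclockwise. For distinct bands $i,j$ of level $k$, let $c(i,j)$ be the curve that goes from $V_k$ to $V_{k+1}$ through $i$ and returns through $j$, using one chord in each disk. Its reverse is $c(j,i)$. Then $\cC_\beta$ consists of the curves $c(i,j)$ for which $j$ is the next band after $i$ in the same level. By Remark \ref{rmk:reverse}, our two choices of orientation are harmless.

Crossings are computed by one rule: if $a,b,a',b'$ lie counterclockwise on the boundary of a disk, then the chord from $b$ to $b'$ crosses the chord from $a$ to $a'$ positively. For instance, let $i,j,l$ be bands of level $k$ in cyclic order. Draw $c(i,j)$ and $c(j,l)$ parallel in the band $j$ and disjoint in $V_{k+1}$. The two strands arrive at $V_k$ in the opposite order, so the curves cross exactly once, in $V_k$. Smoothing this crossing gives
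\begin{equation}\label{eq:chain}
\ip{c(i,j)}{c(j,l)}=1,\qquad \tau_{c(i,j)}\bigl(c(j,l)\bigr)=c(i,l).
\end{equation}

\subsection{The configuration $\cC_\beta$ is barrier-free}

Let $\beta'$ be obtained by moving the first letter of $\beta$ to the end. This preserves the cyclic orders, so $\Sigma_{\beta'}=\Sigma_\beta$. Number the bands in the level of the first letter $1,\ldots,m$, in order. If $m\geq2$, then $\cC_{\beta'}$ is obtained from $\cC_\beta$ by replacing $c(1,2)$ with $c(m,1)$. If $m=1$, the two configurations agree.

\begin{lemma}\label{lem:rotate}
Successive exchanges at $c(1,2),c(1,3),\ldots,c(1,m)$ are defined, and carry $\cC_\beta$ to $\cC_{\beta'}$ up to indexing.
\end{lemma}

\begin{proof}
We show by induction on $t$ that, just before the exchange at $c(1,t)$, the other levels are unchanged and the curves in this level are
\[
c(2,3),\ldots,c(t-2,t-1),\quad c(t-1,1),\quad c(1,t),\quad c(t,t+1),\ldots,c(m-1,m).
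\]
Here $c(t-1,1)$ is omitted when $t=2$.

Within this level, $c(1,t)$ meets only $c(t,t+1)$ and $c(t-1,1)$, when they are present, and it meets each once. By \eqref{eq:chain} for the triple $(1,t,t+1)$, the exchange turns the former into $c(1,t+1)$. By \eqref{eq:chain} for the triple $(t,1,t-1)$, with both curves reversed, it turns the latter into $c(t-1,t)$. The curve $c(1,t)$ itself becomes $c(t,1)$.

A curve $c(r,s)\in\cC_\beta$ of another level can meet $c(1,t)$ only if the levels are adjacent, and then only in their one common disk. As band $1$ comes first in the word, the two chords cross only if the bands occur in the order $1,r,t,s$. Exactly one of the chords runs from its earlier band to its later band, so in that case $\ip{c(1,t)}{c(r,s)}=-1$. Hence the exchange is defined and does not change $c(r,s)$.

After the last exchange, the level consists of $c(2,3),\ldots,c(m-1,m),c(m,1)$.
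\end{proof}

\begin{prop}\label{prop:fence}
For every positive braid word $\beta$, the configuration $\cC_\beta$ is barrier-free.
\end{prop}

\begin{proof}
Let $v$ be a barrier for $\cC_\beta$. Let $\eta$ be the co-core of band $1$, oriented so that it crosses each $c(1,t)$ positively. The only curve of $\cC_\beta$ that can meet $\eta$ is $c(1,2)$, and the only such curve of $\cC_{\beta'}$ is $c(m,1)$. Thus $\eta\in\cU(\cC_\beta)$ and $\bar\eta\in\cU(\cC_{\beta'})$.

By Lemma \ref{lem:rotate} and \eqref{eq:trop}, there are integers $n_t\geq0$ such that $v'=v+\sum_{t=2}^m n_t\,c(1,t)$ is a barrier for $\cC_{\beta'}$. Therefore
\[
0\ \leq\ \ip{v}{\eta}\ \leq\ \ip{v}{\eta}+\sum_{t=2}^m n_t\ =\ \ip{v'}{\eta}\ \leq\ 0.
\]
It follows that $\ip{v}{\eta}=0$, and that $v=v'$ is also a barrier for $\cC_{\beta'}$. Repeating the argument once for each letter shows that $v$ has zero intersection with the co-core of every band. These co-cores cut $\Sigma_\beta$ into disks, so $v=0$.
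\end{proof}

\section{From configurations to Lagrangian fillings}\label{sec:symp}

\subsection{Preliminaries}\label{ssec:prelim}

We now work with actual curves in general position, rather than isotopy classes. Call such a configuration \emph{tight} if any two of its curves cross with a single sign. The $\g$-exchange of a tight configuration is drawn as follows. Take an annulus $N\cong\g\times[-1,1]$ around $\g$ that meets the other curves in disjoint fibers. Represent $\tau_\g$ by a generic twist supported in $N$ that preserves the second coordinate, and apply Definition \ref{def:exchange}. The resulting curves are embedded.

We use the following known facts. The first four are the symplectic input of \cite{CG} as well.

\begin{itemize}
\item[(F1)] \emph{The initial filling} (\cite[Section 4]{STWZ}, \cite[Section 3]{CW}; see also \cite{CL}). The link $\La_\beta$ has an embedded exact Lagrangian filling $L_\beta\cong\Sigma_\beta$ with an $\bL$-compressing system $\Gamma_\beta$ whose curves represent $\cC_\beta$. Two of these curves cross once if their faces share an edge with ends of different colors, and are disjoint otherwise. In particular, they form a tight configuration.

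\item[(F2)] \emph{Disk surgery} (\cite{Yau}, \cite[Theorem 1.5 and Section 2]{STW}). Let $\Gamma$ be an $\bL$-compressing system for $L$ whose curves form a tight configuration. Surgery along the disk of $\g$ gives an embedded exact Lagrangian filling $L'$ of the same link, with disjoint Lagrangian disks attached. Under a diffeomorphism $L'\cong L$, their boundary curves form the $\g$-exchange drawn above. These curves are embedded and form a basis of homology, so we obtain an $\bL$-compressing system for $L'$. (The other common convention, which applies $\tau_\g^{-1}$ to the curves with $\ip{\g}{\al}<0$, only changes the diffeomorphism by a twist.)

\item[(F3)] \emph{Moves} (\cite[Section 1.1]{STW}). Triple point moves and local bigon moves involve no tangency with equal co-orientations, so they lift to Legendrian isotopies of the conormal link. By isotopy extension the disks can be carried along, giving an equivalent $\bL$-compressing system for the same filling.

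\item[(F4)] \emph{Seeds} (\cite[Theorem 1.1 and Section 4]{CW}, \cite{GSW}). The ring $\C[X(\La_\beta,T)]$ is a cluster algebra with a seed $\fc(L_\beta,\Gamma_\beta)$, whose mutable vertices are the curves of $\Gamma_\beta$. Suppose that $(L,\Gamma)$ is obtained from $(L_\beta,\Gamma_\beta)$ by disk surgeries, \emph{each of which yields an $\bL$-compressing system}. Then the microlocal merodromies along the relative cycles dual to $\Gamma$ define a seed $\fc(L,\Gamma)$, and each surgery mutates the seed at the corresponding vertex. The merodromies depend only on the filling and on the homology classes of the curves, so one may pass to an equivalent system between surgeries.

\item[(F5)] \emph{Minimal position} (\cite[Theorem 1]{dGS}). Any finite system of closed curves in general position on a surface can be made minimally crossing by ambient isotopies, triple point moves, and removals of empty monogons and empty bigons. Minimally crossing means that each curve, and each pair of curves, has the least number of crossings allowed by the free homotopy classes.
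\end{itemize}

\subsection{Bigon removal after a $\g$-exchange}

Fact (F5) ignores orientations, whereas (F3) allows only cyclically oriented bigons to be removed. The next lemma shows that no other bigons occur.

\begin{lemma}\label{lem:tighten}
Let $\cC$ be tight, and let $\cC'$ be its $\g$-exchange, drawn as above. If the curves of $\cC'$ are pairwise coherent, then triple point moves and local bigon moves carry $\cC'$ to a tight configuration.
\end{lemma}

\begin{proof}
Apply (F5) to $\cC'$. None of the moves creates a self-crossing, so the curves stay embedded and there are no monogons. For a coherent pair, the least number of crossings is the absolute value of the algebraic intersection number. The final configuration is therefore tight.

Suppose that at some stage two curves $\al_1,\al_2$ bound a bigon that is not cyclically oriented. Its corners $x,y$ are crossings of opposite signs. Its sides are homotopic paths $a_1,a_2$ from $x$ to $y$, with $a_i$ running forward along $\al_i$. The preceding moves are isotopies of the individual curves that create no crossings. Following them backwards, the crossings $x$ and $y$ move continuously, keep their signs, and never meet. So crossings $x,y$ of opposite signs, joined by homotopic forward paths $a_1,a_2$, already exist in $\cC'$.

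Two twisted curves of $\cC'$ cross with a single sign, and so do two untwisted curves. The curve $\bar\g$ is preserved by the twist, so it counts as either. We may thus assume that $\al_1$ is twisted and that $\al_2\neq\bar\g$ is not. Choose the coordinate $r\in[-1,1]$ on $N$ to increase from the right of $\g$ to its left. Inside $N$, it increases strictly along $\al_1$ and decreases strictly along $\al_2$.

Let $\theta=\rho(r)\,dr$ be a smooth closed $1$-form supported in $N$, with $\rho>0$ on $(-1,1)$. Then
\[
0\leq\int_{a_1}\theta=\int_{a_2}\theta\leq0.
\]
Both paths must therefore avoid the interior of $N$. So $x$ and $y$ were already crossings of the corresponding curves of $\cC$, with the same signs. This contradicts the tightness of $\cC$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Take $(L_0,\Gamma_0)=(L_\beta,\Gamma_\beta)$. Its configuration is tight by (F1), and barrier-free by Proposition \ref{prop:fence}.

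Suppose that we have constructed $(L_j,\Gamma_j)$, and that its configuration is tight and barrier-free. By (F2), surgery along any disk of $\Gamma_j$ yields an $\bL$-compressing system. If $j<N$, let $L_{j+1}$ be the filling obtained from the disk $k_{j+1}$. The new configuration is barrier-free by Proposition \ref{prop:exchange}, so its curves are pairwise coherent by Proposition \ref{prop:pair}. By Lemma \ref{lem:tighten} and (F3), triple point moves and local bigon moves carry the new system to an $\bL$-compressing system $\Gamma_{j+1}$ for $L_{j+1}$ whose configuration is tight. These moves preserve the isotopy class of each curve, so this configuration is still barrier-free.

This completes the induction and proves (ii). Part (i) follows from (F4).\hfill$\Box$

\subsection{A related statement}

Corollary \ref{cor:free} and Lemma \ref{lem:tighten} make no reference to braids. They show that every tight barrier-free configuration is \emph{non-degenerate} in the sense of \cite{STW}: any sequence of exchanges can be carried out with embedded curves, using triple point moves and local bigon moves in between. As an illustration, we treat the acyclic case raised in \cite[Section 1.2.1]{STW}.

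\begin{cor}
Let $\g_1,\ldots,\g_b$ be curves in general position on an oriented surface, such that $\g_j$ crosses $\g_i$ only negatively whenever $i<j$. Then this family is non-degenerate.
\end{cor}

\begin{proof}
It suffices to work in a regular neighborhood of the union of the curves. There, each $\g_i$ is crossed once by a properly embedded arc that misses the other curves. Hence the curves form a tight configuration, and any barrier $v=\sum v_i\g_i$ has $v_i\geq0$ for all $i$. The exchange at $\g_1$ only reverses $\g_1$, and it fixes $v$ because $\ip{\g_1}{v}\leq0$. Thus $v$ is a barrier for $(\g_2,\ldots,\g_b,\bar\g_1)$. This family satisfies the same hypothesis, so $v_1=0$. Repeating the argument gives $v=0$.
\end{proof}

\end{document}
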